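\documentclass[11pt]{article}
\usepackage[a4paper, total={5.8in, 8.4in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Vortex lines and smooth convergence of Fueter sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
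\maketitle

\begin{abstract}
Esfahani and Li proved that a divergent sequence of Fueter sections of the charge 2 monopole bundle over a closed oriented 3-manifold has a rescaled subsequence converging in $W^{1,2}$ to a $\Z_2$-harmonic 1-form $\V$. They asked whether the convergence is smooth outside a set of codimension two. We show that it is. The exceptional set consists of the zeros of $\V$ and a locally finite family of flow lines of $\V$. These lines carry positive integer multiplicities and represent the Euler class of $\ker\V$. We also find the exact leading order at which the sequence fails to be closed, and we prove that closed hyperbolic 3-manifolds carry no Fueter sections of this bundle.
\end{abstract}

\tableofcontents

\section{Introduction}

The Fueter equation is a Dirac equation whose unknown takes values in a bundle of hyperk\"ahler manifolds. This paper concerns the way its solutions escape to infinity when the fibre is the Atiyah-Hitchin manifold. Throughout, $(M,g)$ is a closed, connected, oriented Riemannian 3-manifold.

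\begin{definition}
Let $X$ be a hyperk\"ahler manifold with an isometric $SO(3)$-action that rotates its sphere of complex structures. Let $\mathfrak X\to M$ be the bundle with fibre $X$ associated with the frame bundle, with the Levi-Civita connection. Each unit tangent vector $e$ determines a complex structure $I_e$ on the fibre. A smooth section $u$ is a \emph{Fueter section} if $\sum_{i=1}^3 I_{e_i}\nabla_{e_i}u=0$ for orthonormal frames $(e_1,e_2,e_3)$.
\end{definition}

There are several reasons to study the compactness of the space of solutions.
\begin{itemize}
\item Taubes \cite{T99} and Hohloch-Noetzel-Salamon \cite{HNS} proposed 3-manifold invariants built from solutions of the Fueter equation.
\item In the programme of Donaldson and Segal \cite{DS}, Fueter sections of monopole bundles should weight the count of special Lagrangians. Li \cite{Li} has recently extracted such sections from Calabi-Yau monopoles of large mass.
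\end{itemize}
For compact fibres and bounded energy, Walpuski \cite{W} proved smooth subsequential convergence outside a set of codimension two. Neither hypothesis holds for monopole bundles.

\subsubsection*{The charge 2 monopole bundle}

Let $X_{AH}$ be the Atiyah-Hitchin manifold and $\mathfrak X_{AH}\to M$ the associated bundle. The Gibbons-Hawking coordinates at infinity give an equivariant map $\pi:X_{AH}\to\R^3/\Z_2$. A section $u$ thus determines a $\Z_2$-valued 1-form $\pi(u)$, and we write $\norm{u}_{L^\infty}=\max_M|\pi(u)|$. Esfahani \cite{E} showed that Fueter sections with bounded $L^\infty$-norm form a compact set in $C^\infty$. The unbounded case leads to the following notion.

\begin{definition}
A \emph{$\Z_2$-harmonic 1-form} is a H\"older continuous section $\V$ of $T^*M/\Z_2$ whose local lifts away from $Z=\V^{-1}(0)$ are smooth, closed and coclosed, and which has $\nabla\V\in L^2(M\setminus Z)$.
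\end{definition}

\begin{theorem}[Esfahani-Li \cite{EL}]\label{thm:EL}
Let $u_k$ be Fueter sections of $\mathfrak X_{AH}$ with $L_k=\norm{u_k}_{L^\infty}\to\infty$, and put $v_k=\pi(u_k)$. Along a subsequence, $v_k/L_k$ converges in $W^{1,2}$ to a non-zero $\Z_2$-harmonic 1-form $\V$.
\end{theorem}

By work of Taubes \cite{T14} and Zhang \cite{Z}, the zero set $Z$ of $\V$ is 1-rectifiable with finite $\mathcal H^1$-measure; see \cite[\S5.1]{EL}.

The convergence in Theorem \ref{thm:EL} need not be uniform, even away from $Z$. Esfahani and Li ask whether it is smooth outside a set of codimension two \cite[\S6]{EL}. They also give local solutions for which uniform convergence fails on denser and denser sets, so a positive answer needs a global argument. We give a positive answer and identify the exceptional set.

Let $N=M\setminus Z$, and let $\hat N\to N$ be the double cover on which $\V$ is single-valued. Put $\nu=\V/|\V|$. The Euler form of the oriented plane field $\nu^\perp=\ker\V$ on $\hat N$ is $F_\nu=-d\ip{\nabla\tau_1}{\tau_2}$, where $(\tau_1,\tau_2,\nu)$ is a local oriented orthonormal frame. On a leaf of $\ker\V$ it restricts to the Gauss curvature times the area form. Let $R_g$ denote the scalar curvature of $M$.

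\begin{theorem}\label{thm:main}
In the situation of Theorem \ref{thm:EL}, after passing to a further subsequence, there are a properly embedded 1-dimensional submanifold $\Gamma\subset N$, possibly empty, and a locally constant function $m:\Gamma\to\Z_{>0}$ with the following properties.
\begin{enumerate}
\item[(i)] Each component of $\Gamma$ is a flow line of $\V$. It is either closed, or approaches $Z$ at both ends.
\item[(ii)] $v_k/L_k\to\V$ in $C^\infty_{loc}(M\setminus(Z\cup\Gamma))$. The convergence is not uniform on any neighbourhood of any point of $\Gamma$.
\item[(iii)] The preimage $\hat\Gamma\subset\hat N$, oriented by $\V$, is dual to the Euler class: for every closed 1-form $\omega$ with compact support in $\hat N$,
\[
\int_{\hat\Gamma}m\,\omega=\frac1{2\pi}\int_{\hat N}\omega\wedge F_\nu .
\]
\item[(iv)] The integral $\K(\V)=\int_N\big(|\nabla\V|^2/|\V|+R_g|\V|\big)$ converges, and
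\[
\lim_{k\to\infty}\frac1{L_k}\int_M|dv_k|^2=\K(\V)\ \ge\ 4\pi\int_\Gamma m|\V|\,d\mathcal H^1 .
\]
\item[(v)] If $Z$ is empty, or is a finite disjoint union of points and smooth closed curves, then equality holds in (iv), and $L_k^{-1}|dv_k|^2\vol\to4\pi m|\V|\,\mathcal H^1|_\Gamma$ as measures on $M$.
\end{enumerate}
In particular the convergence is smooth outside the closed set $Z\cup\Gamma$, which is countably 1-rectifiable and has Hausdorff dimension at most one.
\end{theorem}

We call the components of $\Gamma$ \emph{vortex lines}. Since their multiplicities are positive, part (iii) restricts the possible limits.

\begin{corollary}\label{cor:leaves}
Every compact leaf $\Sigma\subset\hat N$ of $\ker\V$ satisfies $\chi(\Sigma)=\sum_{p\in\Sigma\cap\hat\Gamma}m(p)$. So $\Sigma$ is a sphere, or a torus disjoint from $\hat\Gamma$.
\end{corollary}

For example, the harmonic form $dt$ on the product of $S^1$ with a surface of genus at least two is never a limit. The identity behind our global estimate also yields a vanishing theorem.

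\begin{theorem}\label{thm:hyp}
If $(M,g)$ has constant negative sectional curvature, then $\mathfrak X_{AH}$ has no Fueter sections.
\end{theorem}

\begin{remark}
The estimate in \cite[\S4.2]{EL} is $\int_M|d\pi(u)|^2\le C_p\norm{u}_{L^\infty}^{2-p}+C$ for $p<\sqrt{2/3}$. We obtain $p=1$, and this is the global input that the local examples lack. The exponent cannot be improved. On the product of the unit sphere with a circle of length $T$, the solutions of \cite[\S3]{EL} built from holomorphic vector fields have limit $\V=\pm dt$. Here $\K(\V)=8\pi T$, and $\Gamma$ consists of the circles over the two zeros of the vector field, counted with multiplicity.
\end{remark}

\begin{remark}
An extension of Theorem \ref{thm:EL} to charge $Q$, with a $Q$-valued harmonic 1-form as the limit, is announced in \cite[\S1]{LO}. That announcement concerns the existence of the limit. The present paper treats charge 2 only.
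\end{remark}

\begin{remark}
Several ideas come from elsewhere. The identities of Section \ref{sec:identities} are weighted forms of the energy formula of \cite{HNS,W,EL}; compare also Pidstrygach's Weitzenb\"ock formula \cite{P}. The expression of $\K(\V)$ through the curvature of the leaves is Stern's formula \cite{S}, adapted to $\Z_2$-harmonic forms. Replacing a Jacobian by one level curve is a device from \cite{ABL,ABO}. Proposition \ref{prop:clear} plays the role of the clearing-out theorems of Ginzburg-Landau theory \cite{LR,BBO}, although we prove it by De Giorgi iteration. Concentration along orbits of a vector field is familiar from Taubes' proof of the Weinstein conjecture \cite{T07}.
\end{remark}

\subsubsection*{Plan of the paper}

In \textbf{Section \ref{sec:AH}}, we write the Fueter equation in a moving frame and derive a family of divergence identities.

In \textbf{Section \ref{sec:estimates}}, we choose a member of this family with linear growth and positive quadratic part. This gives the sharp gradient estimate and Theorem \ref{thm:hyp}. We then work on a ball, and show that the energy of the region where $\pi(u)$ is short is governed by a curve. If that energy is small, the region is empty.

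In \textbf{Section \ref{sec:convergence}}, we pass to the limit of these curves and prove Theorem \ref{thm:main}. In \textbf{Section \ref{sec:open}}, we list what remains open.

\section{The Atiyah-Hitchin manifold in a moving frame}\label{sec:AH}

In this section $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.

\subsection{The metric}

We recall the description in \cite{AH,GM}; see also \cite[\S2.1]{EL}. The axes are labelled as in \cite{GM}. Let $\xi$ be the distance to the minimal orbit $\mathbb{RP}^2\subset X_{AH}$. A point with $\xi>0$ is given by $\xi$ and an oriented orthonormal frame $(n_1,n_2,n_3)$ of $\R^3$, up to changing the signs of two of the vectors. The line $\pm n_1$ extends continuously over $\{\xi=0\}$. Put
\[
\sigma_k=\ip{dn_i}{n_j},\qquad e^0=d\xi,\qquad e^i=a_i(\xi)\sigma_i .
\]
The metric is $\sum_{i=0}^3(e^i)^2$. The coefficients $(a_1,a_2,a_3)=(a,b,-\gamma)$ have $a,b,\gamma>0$ for $\xi>0$, and they satisfy
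\begin{equation}\label{eq:ODE}
a_i'=\frac{a_i^2-(a_j-a_k)^2}{2a_ja_k},\qquad\text{equivalently}\qquad (a_ja_k)'=a_j+a_k-a_i .
\end{equation}
Near $\xi=0$ we have $a=2\xi+O(\xi^2)$, $b=\pi+\xi/2+O(\xi^2)$ and $\gamma=\pi-\xi/2+O(\xi^2)$.

The K\"ahler form attached to a unit vector $e\in\R^3$ is
\begin{equation}\label{eq:Kahler}
\omega_e=\sum_i\ip{e}{n_i}\,(e^0\wedge e^i+e^j\wedge e^k).
\end{equation}
Indeed, since $d\sigma_i=-\sigma_j\wedge\sigma_k$, these forms are closed exactly when \eqref{eq:ODE} holds. An equivariant identification of unit vectors with K\"ahler forms is unique up to sign, and the sign does not affect the Fueter equation.

The map $\pi$ is $\pm rn_3$. Here $r=r(\xi)\ge0$ is smooth, vanishes near $\xi=0$, and equals the Gibbons-Hawking radius outside a compact set. With $V=1-2/r$, there are $r_0,\kappa>0$ such that on $\{r\ge r_0\}$
\begin{equation}\label{eq:asymp}
a\approx b\approx r\sqrt V,\qquad \gamma\approx2/\sqrt V,\qquad d\xi/dr\approx\sqrt V,
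\end{equation}
where the errors and all their derivatives are $O(e^{-\kappa r})$. We enlarge $r_0$ when convenient.

\begin{lemma}\label{lem:abc}
For $\xi>0$ we have $0<b-a<\gamma$. The ratio $b/\gamma$ increases strictly from $1$ to $\infty$.
\end{lemma}

\begin{proof}
Put $\epsilon=b-a$. By \eqref{eq:ODE},
\begin{equation}\label{eq:ODE2}
(\gamma a)'=\gamma+\epsilon,\qquad(\gamma b)'=\gamma-\epsilon,\qquad\gamma'=-\frac{\gamma^2-\epsilon^2}{2ab},\qquad b'=\frac{(a+\gamma)^2-b^2}{2a\gamma}.
\end{equation}
So $(\gamma\epsilon)'=-2\epsilon$, which shows that $\epsilon$ stays positive. Near zero, $\gamma-\epsilon=\xi+O(\xi^2)$. At a first positive zero of $\gamma-\epsilon$ we would have $\gamma'=0$ and $\epsilon'=-2$, so that $(\gamma-\epsilon)'>0$. This is impossible. It follows that $\gamma'<0<b'$.
\end{proof}

\subsection{The Fueter equation}

Let $u$ be a Fueter section. We regard $\xi$ and $r$ as functions on $M$, and identify vectors with 1-forms. Where $\xi>0$, the section gives a local frame $(n_1,n_2,n_3)$ of $TM$. The components of $\nabla u$ are the 1-forms $e^0=d\xi$ and $e^i=a_i\sigma_i$, where now $\sigma_k=\ip{\nabla n_i}{n_j}$. Write $x_{pq}=e^p(n_q)$ for $1\le p,q\le3$. By \eqref{eq:Kahler}, the Fueter equation reads
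\begin{equation}\label{eq:Fueter}
x_{11}+x_{22}+x_{33}=0,\qquad e^0(n_k)=x_{ij}-x_{ji}.
\end{equation}
Put $v=\pi(u)=\pm rn_3$. On all of $M$ we have $|\nabla v|+|\nabla r|\le C|\nabla u|$.

\begin{lemma}\label{lem:asymp}
On $\{r\ge r_0\}$, the local lift $v=rn_3$ satisfies
\[
d^*v=O(e^{-\kappa r}|\nabla u|),\qquad *dv=V^{-1/2}e^3+O(e^{-\kappa r}|\nabla u|)=-2V^{-1}\sigma_3+O(e^{-\kappa r}|\nabla u|).
\]
Moreover $|\nabla u|\le C|\nabla v|$ and $|\Delta v|\le C(r^{-2}|\nabla u|^2+r)$, where $\Delta=-\nabla^*\nabla$.
\end{lemma}

\begin{proof}
By \eqref{eq:asymp},
\[
\sqrt V\,\nabla v=e^2\otimes n_1-e^1\otimes n_2+e^0\otimes n_3+O(e^{-\kappa r}|\nabla u|).
\]
By \eqref{eq:Fueter}, the main term is trace-free. Its skew part takes the values $x_{31},x_{32},x_{33}$ on the pairs $(n_2,n_3)$, $(n_3,n_1)$, $(n_1,n_2)$. This proves the first two formulas, and also $|\nabla u|\le C|\nabla v|$.

Differentiating the Fueter equation gives $\Delta u=\sum_iI_{n_i}\mathrm{Rm}(n_j,n_k)\cdot u$, where the curvature acts through the Killing fields of the $SO(3)$-action \cite[\S4.1]{EL}. Hence $|\Delta u|\le Cr$. The Hessians of the Gibbons-Hawking coordinates are $O(|dV|)=O(r^{-2})$, by the Christoffel symbols listed in \cite[\S2.3]{EL}. The chain rule now bounds $\Delta v$.
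\end{proof}

\subsection{Weighted energy identities}\label{sec:identities}

Let $K_i$ be the sectional curvature of the plane $n_i^\perp$. Given functions $h_1,h_2,h_3$ of $\xi$, define
\[
\Theta=\sum_ih_i\,n_i\wedge\sigma_i,\qquad\alpha_i=\frac{h_i'}{a_i},\qquad\beta_i=\frac{h_j+h_k-h_i}{a_ja_k}.
\]
The 2-form $\Theta$ does not depend on the signs of the $n_i$.

\begin{lemma}\label{lem:identity}
On $\{\xi>0\}$ we have $d\Theta=(Q+\sum_ih_iK_i)\vol$, where
\begin{equation}\label{eq:Q}
Q=\sum_i\Big(\alpha_jx_{jk}^2+\alpha_kx_{kj}^2+(\beta_i-\alpha_j-\alpha_k)x_{jk}x_{kj}-\beta_ix_{jj}x_{kk}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The structure equations give $dn_i=\sigma_k\wedge n_j-\sigma_j\wedge n_k$ and $n_i\wedge d\sigma_i=-T_i-K_i\vol$, where $T_i=n_i\wedge\sigma_j\wedge\sigma_k$. Hence $d(n_i\wedge\sigma_i)=T_i-T_j-T_k+K_i\vol$, and
\[
d\Theta=-\sum_i\big(\alpha_i\,n_i\wedge e^0\wedge e^i+\beta_i\,n_i\wedge e^j\wedge e^k\big)+\sum_ih_iK_i\vol .
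\]
We have $n_i\wedge e^j\wedge e^k=(x_{jj}x_{kk}-x_{jk}x_{kj})\vol$. By \eqref{eq:Fueter}, we also have $-n_i\wedge e^0\wedge e^i=\sum_{p\ne i}x_{ip}(x_{ip}-x_{pi})\vol$.
\end{proof}

The choice $h_i=\frac12a_i(a_j+a_k)$ gives $\alpha_i=\beta_i=1$ by \eqref{eq:ODE}, and then $Q=\frac12|\nabla u|^2$. This is the usual energy formula \cite[\S2.5]{EL}. In this case the $\R^3$-valued 1-form $\sum h_i\sigma_in_i$ is smooth on all of $X_{AH}$, because its components in a fixed basis are $\frac12(\iota_{X_k}\omega_j-\iota_{X_j}\omega_k)$, where the $X_i$ generate the action. So $\Theta$ is smooth on $M$. The identity is pulled back from one on the total space of $\mathfrak X_{AH}$, so it persists where $\xi=0$.

For this choice, $|\Theta|\le C(1+r)|\nabla u|$ and $|h_i|\le C(1+r)^2$. Testing against $\zeta^2$ gives
\begin{equation}\label{eq:energy}
\int_M\zeta^2|\nabla u|^2\le C\int_M(1+r)^2\big(\zeta^2+|\nabla\zeta|^2\big)
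\end{equation}
for every Lipschitz function $\zeta$ on $M$.

\section{A priori estimates}\label{sec:estimates}

In this section $u$ is a Fueter section and $L=\norm{u}_{L^\infty}$. No constant depends on $u$.

\subsection{The sharp gradient estimate}

We modify the energy formula far out, so that the $h_i$ grow only linearly. For $\mu\ge2$, put $\beta=\min(1,\mu\gamma/b)$ and
\begin{equation}\label{eq:hmu}
h_1=\tfrac12a(\beta b-\gamma),\qquad h_2=\tfrac12b(\beta a-\gamma),\qquad h_3=-\tfrac12\gamma(a+b).
\end{equation}
Write $Q_\mu$ for the corresponding quadratic form.

\begin{proposition}\label{prop:Q}
For $\mu\ge2$ we have $Q_\mu\ge0$ and
\begin{equation}\label{eq:global}
\int_MQ_\mu=-\int_M\sum_ih_iK_i .
\end{equation}
Where $\xi>0$ we have $Q_\mu\ge\frac12|e^3|^2$. If $\mu\ge3$, then $Q_\mu\ge\frac1{24}\beta|\nabla u|^2$.
\end{proposition}

\begin{proof}
The region $b\le\mu\gamma$ is a neighbourhood of the minimal orbit, by Lemma \ref{lem:abc}. There the $h_i$ are those of the usual energy formula, and $Q_\mu=\frac12|\nabla u|^2$. So $\Theta$ is a Lipschitz form on $M$, and Stokes' theorem gives \eqref{eq:global}. The corner of $\beta$ is harmless, since $d\xi=0$ almost everywhere on a level set of $\xi$.

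Now suppose $b>\mu\gamma$, and put $\epsilon=b-a$. By \eqref{eq:ODE2}, we have $\alpha_3=\beta_1=\beta_2=1$, $\beta_3=\beta$, and
\[
\alpha_1=\frac{(\mu-1)(\gamma+\epsilon)}{2a},\qquad\alpha_2=\frac{(\mu-1)\gamma+(\mu+1)\epsilon}{2b}.
\]
Lemma \ref{lem:abc} gives $0<\epsilon<\gamma<b/\mu$, so $(1-1/\mu)b<a<b$. Therefore
\[
\vartheta\beta\le\alpha_1,\alpha_2\le\beta\le1,\qquad\text{where }\vartheta=\frac{\mu-1}{2\mu}\in[\tfrac14,\tfrac12).
\]
Formula \eqref{eq:Q} becomes
\begin{equation}\label{eq:Qmu}
\begin{split}
Q_\mu={}&\big[x_{33}^2-\beta x_{11}x_{22}\big]+\sum_{p=1}^2\big[x_{3p}^2-\alpha_px_{3p}x_{p3}+\alpha_px_{p3}^2\big]\\
&+\big[\alpha_1x_{12}^2+\alpha_2x_{21}^2+(\beta-\alpha_1-\alpha_2)x_{12}x_{21}\big].
\end{split}
\end{equation}
By the trace condition, the first bracket equals $(1-\frac\beta2)x_{33}^2+\frac\beta2(x_{11}^2+x_{22}^2)$. The second is at least $\frac12x_{3p}^2+\frac\beta8x_{p3}^2$. The third is affine in $(\alpha_1,\alpha_2)$. At the four corners of the square $[\vartheta\beta,\beta]^2$, it is at least $\beta(x_{12}^2+x_{21}^2)$ times $2\vartheta-\frac12$, $\frac\vartheta2$, $\frac\vartheta2$ and $\frac12$ respectively. Thus
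\[
Q_\mu\ge\tfrac12|e^3|^2+\min\Big(\frac18,\frac{\mu-2}{2\mu}\Big)\beta\big(|e^1|^2+|e^2|^2\big).
\]
Finally, $|\nabla u|^2\le3\sum_{i=1}^3|e^i|^2$ by \eqref{eq:Fueter}.
\end{proof}

\begin{corollary}\label{cor:sharp}
Every Fueter section satisfies
\[
\int_M\frac{|\nabla u|^2}{1+r}+\int_{\{r\ge r_0\}}|\sigma_3|^2+\int_M\big(|dv|^2+|d^*v|^2\big)\le C(1+L).
\]
\end{corollary}

\begin{proof}
Take $\mu=3$. By \eqref{eq:asymp}, $|h_i|\le C(1+r)$ and $\beta\ge C^{-1}(1+r)^{-1}$. Apply Proposition \ref{prop:Q} and Lemma \ref{lem:asymp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Take $\mu=2$. By Lemma \ref{lem:abc}, for all $\xi\ge0$,
\[
h_1+h_2+h_3=\beta ab-\gamma(a+b)\le-\gamma(b-a)<0 .
\]
If all the $K_i$ equal one negative constant, the right side of \eqref{eq:global} is negative. The left side is non-negative.
\end{proof}

\subsection{The phase and its Jacobian}\label{sec:phase}

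For the rest of Section \ref{sec:estimates} we fix the following data:
\begin{itemize}
\item a small geodesic ball $B=B_{\rho_0}$, with concentric balls $B_\rho$;
\item a smooth oriented orthonormal frame $(\tau_1,\tau_2,\tau)$ near $\bar B$;
\item numbers $\delta>0$ and $\ell\in[4\delta,1]$;
\item a smooth function $\psi$ with $\psi=0$ on $(-\infty,\delta]$, $\psi=1$ on $[\ell,\infty)$, and $0<\psi'\le(\ell-2\delta)^{-1}$ on $(\delta,\ell)$.
\end{itemize}
Constants may depend on these data, and $L$ is assumed large in terms of them. Define
\[
\hat v=v/L,\qquad q=|\nabla u|/L,\qquad s=|\ip{\hat v}{\tau}|,\qquad S=s-\delta|\hat v|^2 .
\]
The Lipschitz functions $s$ and $S$ satisfy $s-\delta\le S\le s$ and $|\nabla s|+|\nabla S|\le C(1+q)$. By \eqref{eq:energy}, $\int_Mq^2\le C$.

Since $B$ is simply connected, we can choose the sign of $n_1$ continuously on $B$. On $\{s>0\}$ we choose the sign of $n_3$ so that $\ip{n_3}{\tau}>0$. This makes $\hat v$ and $\sigma_3$ smooth and single-valued there. The form $\sigma_3$ does not depend on the sign of $n_1$.

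Let $(\tau_1',\tau_2',n_3)$ be the image of $(\tau_1,\tau_2,\tau)$ under the shortest rotation taking $\tau$ to $n_3$. Define the \emph{phase} $\theta:\{s>0\}\to\R/2\pi\Z$ by $n_1=\cos\theta\,\tau_1'+\sin\theta\,\tau_2'$. Then
\begin{equation}\label{eq:A}
\sigma_3=d\theta+\mathcal A,\qquad\mathcal A=\ip{\nabla\tau_1'}{\tau_2'}=\mathcal A_0(x,\hat v)+\mathcal A_1(x,\hat v)\nabla\hat v,
\end{equation}
where $\mathcal A_0,\mathcal A_1$ are fixed smooth functions on $\{\ip{\hat v}{\tau}>0\}$.

On $\{s\ge\delta\}$ we have $r\ge\delta L$ and $|\mathcal A|\le C(1+q)$. So Lemma \ref{lem:asymp} gives there
\begin{equation}\label{eq:first}
|d^*\hat v|+\Big|{*d\hat v}+\frac2Ld\theta\Big|\le\frac CL(1+q),\qquad|d\theta|\le CL(1+q).
\end{equation}
It also gives $|\Delta\hat v|\le C(1+q^2/L)$ and $|\nabla\hat v|\ge q/C$. Hence $\Delta s\le C(1+q+q^2/L)$ and $\Delta|\hat v|^2\ge q^2/C-C$. Therefore
\begin{equation}\label{eq:second}
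-\Delta S\ge C^{-1}q^2-C\qquad\text{on }\{s\ge\delta\}.
\end{equation}
This inequality is the reason for introducing $S$.

The \emph{Jacobian} is the smooth closed 2-form $\jj=\psi'(s)\,ds\wedge d\theta$ on $B$. For a compactly supported 1-form $\omega$ we write $\jj(\omega)=\int_B\omega\wedge\jj$.

\begin{lemma}\label{lem:flux}
For $\varphi\in C_c^\infty(B)$,
\[
\Big|\int\varphi\,\psi'(s)|\nabla s|^2-\frac2L\,\jj(\varphi\tau)\Big|\le C\int\psi'(s)|\nabla s|\Big(|\nabla\varphi|+|\varphi|+\frac{|\varphi|q}L\Big).
\]
\end{lemma}

\begin{proof}
Write $\Psi=\psi(s)$. On $\{s>0\}$ we have $ds=\nabla_\tau\hat v-\iota_\tau d\hat v+O(1)$. Pairing with $d\Psi$ gives
\[
\psi'(s)|\nabla s|^2=\ip{\nabla\Psi}{\nabla_\tau\hat v}+d\hat v(\nabla\Psi,\tau)+O(|\nabla\Psi|).
\]
By \eqref{eq:first},
\[
d\hat v(\nabla\Psi,\tau)\vol=d\Psi\wedge\tau\wedge*d\hat v=\tfrac2L\,\tau\wedge\jj+O\big(L^{-1}(1+q)|\nabla\Psi|\big).
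\]
The vector field $W=\ip{\nabla\Psi}{\hat v}\tau-\ip{\nabla\Psi}{\tau}\hat v$ is smooth on $B$, and $|W|\le2|\nabla\Psi|$. The second derivatives of $\Psi$ cancel in its divergence, leaving
\[
\operatorname{div}W=\ip{\nabla\Psi}{\nabla_\tau\hat v}-\ip{\nabla\Psi}{\tau}\operatorname{div}\hat v+O(|\nabla\Psi|).
\]
Multiply by $\varphi$, integrate by parts, and bound $\operatorname{div}\hat v$ by \eqref{eq:first}.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $t\in[\ell+\delta,\ell+4\delta]$ and $w=(t-S)_+$. For $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$,
\[
\int\phi^2\big(|\nabla w|^2+wq^2\big)\le C\int_{\{S<t\}}\big(\phi^2+|\nabla\phi|^2\big)+\frac CL\min\big(1,|\jj(\phi^2\tau)|\big).
\]
\end{lemma}

\begin{proof}
Call the left side $I$, and call the integral on the right side $D$. We have $w\le C$ everywhere and $w\ge\delta$ on $\{s\le\ell\}$. In particular $\int_{\{s\le\ell\}}\phi^2q^2\le CI$.

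Let $\eta(s)$ be a cutoff equal to $0$ for $s\le\delta$ and to $1$ for $s\ge2\delta$. Test \eqref{eq:second} against $\phi^2\eta(s)w$. Since $\nabla S=-\nabla w$ on $\{w>0\}$, this gives
\[
\int\phi^2\eta\big(|\nabla w|^2+C^{-1}wq^2\big)\le CD+C\int\phi\,\eta|\nabla\phi||\nabla w|+C\int_{\{s\le2\delta\}}\phi^2(1+q^2).
\]
We absorb the middle term, and use $|\nabla w|^2+wq^2\le C(1+q^2)$ on $\{s\le2\delta\}$. The result is
\[
I\le CD+C\int_{\{s\le2\delta\}}\phi^2q^2 .
\]
Next apply \eqref{eq:energy} with $\zeta=\phi\chi(s)$, where $\chi=1$ for $s\le2\delta$ and $\chi=0$ for $s\ge3\delta$. Since $\chi'^2\le C\psi'$,
\[
\int_{\{s\le2\delta\}}\phi^2q^2\le CD+C\int\phi^2\psi'(s)|\nabla s|^2 .
\]
Lemma \ref{lem:flux} with $\varphi=\phi^2$ and Young's inequality give
\[
\int\phi^2\psi'(s)|\nabla s|^2\le\frac4L|\jj(\phi^2\tau)|+CD+\frac C{L^2}\int_{\{s\le\ell\}}\phi^2q^2 .
\]
The last term is at most $CL^{-2}I$. For large $L$ we conclude that $I\le CD+CL^{-1}|\jj(\phi^2\tau)|$.

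Finally, by \eqref{eq:A} and Corollary \ref{cor:sharp}, for any $\epsilon>0$,
\[
\frac1L|\jj(\phi^2\tau)|\le\frac CL\int_{\{\delta\le s\le\ell\}}\phi^2(1+q)(|\sigma_3|+1+q)\le C\Big(\epsilon+\frac1L\Big)(I+D)+\frac{C_\epsilon}L .
\]
Taking $\epsilon$ small gives $I\le CD+C/L$.
\end{proof}

We measure the region where $s$ is small by
\[
E(\rho)=L\int_{B_\rho\cap\{s\le\ell\}}q^2,\qquad Y(t,\rho)=L\,\Vol(B_\rho\cap\{S<t\}).
\]
Let $\rho'<\rho\le\rho_0$ and $\ell+\delta\le t'<t\le\ell+4\delta$, and put $\Lambda=(\rho-\rho')^{-1}+(t-t')^{-1}$. Choose a cutoff $\phi\in C_c^\infty(B_\rho)$ with $\phi=1$ on $B_{\rho'}$ and $|\nabla\phi|\le C\Lambda$. Lemma \ref{lem:cacc} and the Sobolev inequality $\norm{\phi w}_{L^6}\le C\norm{\nabla(\phi w)}_{L^2}$ give
\begin{equation}\label{eq:step}
\begin{gathered}
E(\rho')\le CP,\qquad Y(t',\rho')\le C\Lambda^6L^{-2}P^3,\\
\text{where }P=\Lambda^2Y(t,\rho)+\min\big(1,|\jj(\phi^2\tau)|\big).
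\end{gathered}
\end{equation}
The constants here do not depend on $\rho,\rho',t,t'$.

\begin{lemma}\label{lem:thin}
Given $\rho<\rho_0$, there are $\epsilon,C>0$ such that if $\Vol(B\cap\{S<\ell+4\delta\})\le\epsilon$, then
\[
E(\rho)\le C,\qquad Y(\ell+2\delta,\rho)\le CL^{-2}.
\]
\end{lemma}

\begin{proof}
Put $\rho_*=(\rho+\rho_0)/2$, $\rho_i=\rho_*+2^{-i}(\rho_0-\rho_*)$ and $t_i=\ell+(3+2^{-i})\delta$. By \eqref{eq:step}, the volumes $y_i=Y(t_i,\rho_i)/L$ satisfy
\[
y_{i+1}\le C^{i+1}(y_i+1/L)^3 .
\]
If $y_i\ge1/L$ for all $i$, then $y_{i+1}\le8C^{i+1}y_i^3$. For small $\epsilon$ this forces $y_i\to0$, a contradiction. Hence some $y_i$ is less than $1/L$, and so $Y(\ell+3\delta,\rho_*)\le1$. One more application of \eqref{eq:step} finishes the proof.
\end{proof}

\subsection{Clearing out}

The phase is circle-valued, so the Jacobian is close to a curve.

\begin{lemma}\label{lem:curve}
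Let $\rho\le\rho_0$, $E=E(\rho)$ and $Y=Y(\ell+\delta,\rho)$. There is a properly embedded oriented 1-manifold $\mathcal C\subset B_\rho$, possibly empty, such that
\[
\mathrm{length}(\mathcal C)\le C(E+Y),\qquad\Big|\jj(\omega)-2\pi\int_{\mathcal C}\omega\Big|\le C\norm{d\omega}_{L^\infty}\big(Y+\sqrt{EY}\big)
\]
for all 1-forms $\omega$ with compact support in $B_\rho$. The constant does not depend on $\rho$.
\end{lemma}

\begin{proof}
Let $G=B_\rho\cap\{\delta\le s\le\ell\}$. Then $L\Vol(G)\le Y$ and $L\int_G(1+q)\le Y+\sqrt{EY}$.

For $(s_0,\theta_0)\in(\delta,\ell)\times\R/2\pi\Z$, consider $\Sigma=B_\rho\cap\{s=s_0\}$ and $\mathcal C=\Sigma\cap\{\theta=\theta_0\}$. Average with respect to the probability measure $\psi'(s_0)\,ds_0\,d\theta_0/2\pi$. By the coarea formula and \eqref{eq:first}, the mean length of $\mathcal C$ is at most $CL\int_G(1+q)^2\le C(E+Y)$. The mean area of $\Sigma$ is at most $C\int_G(1+q)$. By Sard's theorem and Markov's inequality, we can choose regular values for which both quantities are at most three times their means.

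Orient $\Sigma$ and $\mathcal C$ by slicing, so that $\int_\Sigma\omega\wedge d\theta$ and $2\pi\int_{\mathcal C}\omega$ both have mean $\jj(\omega)$. The function $\psi(s)-1_{\{s>s_0\}}$ vanishes outside $G$. Multiplying it by $\omega\wedge d\theta$ and applying Stokes' theorem gives
\[
\Big|\jj(\omega)-\int_\Sigma\omega\wedge d\theta\Big|\le\norm{d\omega}_{L^\infty}\int_G|d\theta|\le C\norm{d\omega}_{L^\infty}L\int_G(1+q).
\]
On $\Sigma\setminus\mathcal C$, the function $\theta-\theta_0$ lifts to $(0,2\pi)$, and the lift jumps by $2\pi$ across $\mathcal C$. So Stokes' theorem on $\Sigma$ gives
\[
\Big|\int_\Sigma\omega\wedge d\theta-2\pi\int_{\mathcal C}\omega\Big|\le2\pi\norm{d\omega}_{L^\infty}\mathrm{Area}(\Sigma).\qedhere
\]
\end{proof}

\begin{proposition}[Clearing out]\label{prop:clear}
Given $\rho\le\rho_0$, there is $\epsilon>0$ such that if $E(\rho)+Y(\ell+2\delta,\rho)\le\epsilon$, then $s\ge\ell+\delta$ on $B_{\rho/2}$.
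\end{proposition}

\begin{proof}
We first note that a short curve pairs with a test form only to second order. Let $\mathcal C$ be a properly embedded curve of finite length in a ball concentric with $B$, and let $\omega$ have compact support in that ball. Then
\begin{equation}\label{eq:iso}
\Big|\int_{\mathcal C}\omega\Big|\le C\norm{\omega}_{C^1}\,\mathrm{length}(\mathcal C)^2 .
\end{equation}
It suffices to check this on each component. On a closed component, subtract from $\omega$ the constant form, in normal coordinates, that agrees with it at one point of the component. Any other component approaches the boundary, so $|\omega|\le C\norm{\omega}_{C^1}\mathrm{length}$ along it.

Put $\rho_i=(1+2^{-i})\rho/2$ and $t_i=\ell+(1+2^{-i})\delta$. Let $E_i=E(\rho_i)$, $Y_i=Y(t_i,\rho_i)$ and $U_i=E_i+Y_i^{1/2}$. Let $\phi_i$ be the cutoff in \eqref{eq:step} for the step from $i$ to $i+1$. If $U_i\le1$, then Lemma \ref{lem:curve} and \eqref{eq:iso} give
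\[
|\jj(\phi_i^2\tau)|\le C2^i\big((E_i+Y_i)^2+Y_i+\sqrt{E_iY_i}\big)\le C2^iU_i^{3/2}.
\]
So $P\le C4^iU_i^{3/2}$ in \eqref{eq:step}, and therefore $U_{i+1}\le C^{i+1}U_i^{3/2}$. If $\epsilon$ is small, induction shows that $U_i\le1$ for all $i$ and that $U_i\to0$. The open set $B_{\rho/2}\cap\{S<\ell+\delta\}$ then has measure zero, so it is empty.
\end{proof}

\subsection{Higher regularity}

The next statement is a variant of the local regularity result in \cite[\S4.4]{EL}.

\begin{lemma}\label{lem:reg}
If $s\ge\delta$ on $B_\rho$ and $L$ is large, then $\norm{\hat v}_{C^p(B_{\rho/2})}\le C(p,\rho)$ for every $p$.
\end{lemma}

\begin{proof}
Lift $\theta$ to a real function on $B_\rho$ with mean in $[0,2\pi)$, and put $z=(\hat v,\theta/L)$. By \eqref{eq:first} and the bound on $\int q^2$, the map $z$ is bounded in $W^{1,2}$, hence in $L^6$.

The operator $\mathcal D(\hat v,f)=(d^*\hat v,*d\hat v+2\,df)$ is elliptic. By Lemma \ref{lem:asymp} and \eqref{eq:A}, the Fueter equation has the form
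\[
\mathcal Dz=L^{-1}\big(\mathsf a_L(x,z)\nabla z+\mathsf b_L(x,z)\big).
\]
All derivatives of $\mathsf a_L$ and $\mathsf b_L$ are bounded independently of $L$ on $\{\ip{\hat v}{\tau}\ge\delta,\ |\hat v|\le1\}$. Indeed, the only terms that depend on $\theta$ are exponentially small in $L$.

Apply the $L^6$ Calder\'on-Zygmund estimate for $\mathcal D$ to $\phi z$, where $\phi$ is a cutoff. For large $L$ the term $L^{-1}\mathsf a_L\nabla(\phi z)$ is absorbed. So $z$ is locally bounded in $W^{1,6}\subset C^{1/2}$. Schauder estimates for the elliptic operator $\mathcal D-L^{-1}\mathsf a_L\nabla$ then bound all higher derivatives by induction.
\end{proof}

\section{Convergence away from the vortex lines}\label{sec:convergence}

We now prove Theorem \ref{thm:main}. From Theorem \ref{thm:EL} we use only the convergence in $L^2$. Note that $|\V|\le1$ and that $Z$ has measure zero. We identify small balls in $\hat N$ with their images in $M$, and often omit the index $k$.

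\subsection{The limiting current}

Let $U$ be a relatively compact open subset of $\hat N$. We call $(\tau,\delta,\ell)$ \emph{admissible} on $U$ if $\tau$ is a smooth unit vector field near $\bar U$, $\ell\ge4\delta>0$, and $\ip{\V}{\tau}\ge\ell+6\delta$ on $\bar U$. Taking $\tau=\nu$ shows that admissible data exist. With $s$, $\psi$ and the sign of $n_3$ as in Section \ref{sec:phase}, define on $U$
\[
T_k=d\big(\psi(s)\sigma_3\big)+F_\nu .
\]
We regard this 2-form as the current $\omega\mapsto\int\omega\wedge T_k$.

The functions $S$ converge in measure to $\ip{\V}{\tau}-\delta|\V|^2\ge\ell+5\delta$. So Lemma \ref{lem:thin} applies for large $k$. On every small ball $B_\rho$ compactly contained in $U$, it gives
\begin{equation}\label{eq:thin}
E(\rho)\le C,\qquad Y(\ell+2\delta,\rho)\le CL^{-2}.
\end{equation}

\begin{proposition}\label{prop:current}
Along a subsequence, there is a locally integral 1-cycle $J$ on $\hat N$ such that, for all admissible data, $T_k\to2\pi J$ on $U$ and $\jj_k\to2\pi J$ on small balls in $U$.
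\end{proposition}

\begin{proof}
\emph{Step 1: $T_k-\jj_k\to0$ on small balls.} By \eqref{eq:A}, $T_k-\jj_k=d(\psi(s)\mathcal A)+F_\nu$. Let $\chi$ be a cutoff vanishing near $0$ and equal to $1$ on $[\delta/2,\infty)$. The single-valued forms $\chi(s)\hat v$ are bounded in $W^{1,2}$ and converge to $\V$ in $L^2$. So they converge weakly in $W^{1,2}$. The coefficients $\psi(s)\mathcal A_0$ and $\psi(s)\mathcal A_1$ are bounded and converge in measure. Hence
\[
\psi(s)\mathcal A\rightharpoonup\mathcal A_0(x,\V)+\mathcal A_1(x,\V)\nabla\V .
\]
The limit is the connection form of an oriented orthonormal frame of $\nu^\perp$. Its exterior derivative is $-F_\nu$.

\emph{Step 2: the data do not matter.} Let $(\tau,\delta,\ell)$ and $(\tilde\tau,\tilde\delta,\tilde\ell)$ be admissible, and suppose first that $|\tau-\tilde\tau|<\delta$. Where $s\ge\ell$ and $\tilde s\ge\tilde\ell$, the two sign conventions for $n_3$ agree. So the two forms $\psi(s)\sigma_3$ agree there. By \eqref{eq:thin}, the remaining set locally has volume $O(L^{-3})$. By Corollary \ref{cor:sharp}, the two forms differ by $O(L^{-3/2}L^{1/2})$ in $L^1_{loc}$. Thus $T_k-\tilde T_k\to0$.

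In general, join $\tau$ to $\nu$ by normalized convex combinations. These remain admissible with the same $\delta$ and $\ell$. Subdividing this path, and the one from $\tilde\tau$ to $\nu$, reduces the claim to the first case.

\emph{Step 3: integrality.} By Lemma \ref{lem:curve} and \eqref{eq:thin}, on each small ball there are curves $\mathcal C_k$ of bounded length and without boundary such that $\jj_k-2\pi\mathcal C_k\to0$. By the Federer-Fleming compactness theorem \cite[4.2.17]{F}, a subsequence of them converges to a locally integral cycle. Take a diagonal subsequence over a countable cover of $\hat N$. By Steps 1 and 2, the limits agree on overlaps and do not depend on the data.
\end{proof}

On a small ball, multiply the inequality of Lemma \ref{lem:flux} by $L$. Its right side is then at most $C(Y+\sqrt{EY}+E/L)$, which tends to zero by \eqref{eq:thin}. Hence, for all admissible data and all test functions $\varphi$,
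\begin{equation}\label{eq:limitflux}
\lim_kL\int\varphi\,\psi'(s)|\nabla s|^2=4\pi J(\varphi\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
Work on a small ball in $\hat N$, and let $\varphi\ge0$. Every smooth unit field $\tau$ with $\ip{\V}{\tau}>0$ on the closed ball is admissible for some $\delta,\ell$. So \eqref{eq:limitflux} gives $J(\varphi\tau)\ge0$. It follows that $J(\varphi(\epsilon\nu\pm\tau^\perp))\ge0$ for every $\epsilon>0$ and every smooth $\tau^\perp$ orthogonal to $\nu$. Letting $\epsilon\to0$ gives $J(\varphi\tau^\perp)=0$. Thus $J=\nu\norm{J}$, where $\norm{J}$ is the mass measure.

Choose a flow box with coordinates $(y,t)$ in which $\nu=\partial_t$. Since $\partial J=0$, we have $\norm{J}=\lambda\otimes dt$ for a non-negative measure $\lambda$ in the variable $y$. Almost every slice of $J$ by $t$ is a locally integral 0-current \cite[4.3]{F}. So $\lambda$ is a locally finite sum of point masses with positive integer weights. Therefore the support $\hat\Gamma$ of $J$ is a properly embedded union of flow lines, and $J=m[\hat\Gamma]$ with $m$ locally constant and positive.

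The deck transformation reverses $\nu$, $\sigma_3$ and $F_\nu$, so it takes $J$ to $-J$. Hence $\hat\Gamma$ and $m$ descend to $N$. A non-compact component of $\Gamma$ leaves every compact subset of $N$ at both ends, so both ends approach $Z$. This proves (i).

If $\omega$ is closed with compact support, choose $U$ containing its support. Then $\int\omega\wedge T_k=\int\omega\wedge F_\nu$ for all large $k$. Passing to the limit proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:leaves}]
Near $\Sigma$, write $\V=df$ with $f|_\Sigma=0$. Apply (iii) to $\omega=\chi(f)\,df$, where $\chi$ is supported close to $0$ and has integral one. The left side counts the points of $\Sigma\cap\hat\Gamma$ with their multiplicities. The right side is the Euler characteristic of $\Sigma$, by Gauss-Bonnet.
\end{proof}

\subsection{Smooth convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
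Let $B_\rho$ be a small ball with closure in $\hat N\setminus\hat\Gamma$, and choose admissible data with $\tau=\nu$ on a neighbourhood of it. Apply \eqref{eq:step} with $\rho'=\rho/2$, $t=\ell+2\delta$ and $t'=\ell+\delta$. We have $\jj_k(\phi^2\nu)\to2\pi J(\phi^2\nu)=0$, and $Y(\ell+2\delta,\rho)\to0$ by \eqref{eq:thin}. Hence $E(\rho/2)\to0$.

By Proposition \ref{prop:clear}, $s\ge\ell+\delta$ on $B_{\rho/4}$ for all large $k$. By Lemma \ref{lem:reg}, the lifts $\hat v_k$ are bounded in every $C^p(B_{\rho/8})$. They converge to $\V$ in $L^2$, so they converge smoothly on smaller balls.

Conversely, suppose that the convergence is uniform near a point of $N$. Then $s>\ell$ near that point for large $k$. So $\jj_k=0$ there, and the point is not in $\Gamma$.
\end{proof}

\subsection{The limiting energy}

Let $\II$ be the second fundamental form of the leaves of $\ker\V$. Their Gauss curvature is $K_\V=K(\nu^\perp)+\det\II$, where $K(\nu^\perp)$ is the sectional curvature of $M$. On $\hat N$ we have $\V\wedge F_\nu=|\V|K_\V\vol$. The next lemma follows Stern's computation \cite{S}.

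\begin{lemma}\label{lem:stern}
The function $|\nabla\V|^2/|\V|$ is integrable on $N$, and
\[
\int_N|\V|\big(|\nabla\nu|^2+\Ric(\nu,\nu)\big)=0,\qquad\K(\V)=2\int_N|\V|K_\V .
\]
\end{lemma}

\begin{proof}
Put $f=|\V|$. The equations $d\V=d^*\V=0$ give $\nabla\log f=\nabla_\nu\nu-(\operatorname{tr}\II)\nu$. Hence
\begin{equation}\label{eq:det}
|\nabla\log f|^2-|\nabla\nu|^2=2\det\II\le|\nabla\nu|^2 .
\end{equation}
Bochner's formula gives $\Delta f=f(|\nabla\nu|^2+\Ric(\nu,\nu))$. Let $\chi$ be non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\chi(f/\epsilon)$ has compact support in $N$, and
\[
\int_N\chi(f/\epsilon)f\big(|\nabla\nu|^2+\Ric(\nu,\nu)\big)=-\frac1\epsilon\int_N\chi'(f/\epsilon)|\nabla f|^2\le0 .
\]
So $f|\nabla\nu|^2$ is integrable. By \eqref{eq:det}, so is $|\nabla f|^2/f$. The right side above is therefore $O\big(\int_{\{0<f\le2\epsilon\}}|\nabla f|^2/f\big)$, which tends to zero. This proves the first identity.

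For the second, combine \eqref{eq:det} with $2K(\nu^\perp)=R_g-2\Ric(\nu,\nu)$ and $|\nabla\V|^2=|\nabla f|^2+f^2|\nabla\nu|^2$. This gives
\[
2fK_\V=|\nabla\V|^2/f+R_gf-2f\big(|\nabla\nu|^2+\Ric(\nu,\nu)\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:total}
$L_k^{-1}\int_M|dv_k|^2\to\K(\V)$.
\end{proposition}

\begin{proof}
Fix $\mu\ge3$. For large $r$, \eqref{eq:asymp} gives
\[
\alpha_1,\alpha_2=\frac{\mu-1}r+O(r^{-2}),\qquad\beta=\frac{2\mu}r+O(r^{-2}),
\]
and $h_1,h_2=(\mu-1)r+O(1)$, $h_3=-2r+O(1)$. Substitute into \eqref{eq:Qmu}, and use the trace condition and Lemma \ref{lem:asymp}. We obtain
\[
Q_\mu-|dv|^2=r\Big((\mu-1)|\nabla n_3|^2-2\det(\nabla n_3|_{n_3^\perp})\Big)+O\Big(\frac{|e^3||\nabla u|}r+\frac{|\nabla u|^2}{r^2}\Big).
\]
In particular $\big|Q_\mu-|dv|^2\big|\le C_\mu|\nabla u|^2/(1+r)$ on all of $M$.

At each point of $N\setminus\Gamma$, part (ii) gives $|\nabla u|=O(L)$ and, since $d\V=0$, also $|e^3|=o(L)$. So almost everywhere
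\begin{equation}\label{eq:pointwise}
L^{-1}\big(Q_\mu-|dv|^2\big)\to\mathcal R_\mu:=|\V|\big((\mu-1)|\nabla\nu|^2-2\det\II\big).
\end{equation}
By \eqref{eq:global}, bounded convergence and Lemma \ref{lem:stern},
\begin{equation}\label{eq:intQ}
\frac1L\int_MQ_\mu\to\int_N|\V|\big(2K(\nu^\perp)-(\mu-1)\Ric(\nu,\nu)\big)=\K(\V)+\int_N\mathcal R_\mu .
\end{equation}
By Vitali's convergence theorem with $\mu=3$, it now suffices to show that the functions $f_k=L^{-1}|\nabla u_k|^2/(1+r)$ are uniformly integrable.

Let $A_k\subset M$ be measurable sets with $\Vol(A_k)\to0$. Every subsequence has a further subsequence along which $1_{A_k}\to0$ almost everywhere. Since $Q_\mu\ge0$, Fatou's lemma and \eqref{eq:pointwise} give $\liminf L^{-1}\int_{M\setminus A_k}Q_\mu\ge\int_N\mathcal R_\mu$. So $\limsup L^{-1}\int_{A_k}Q_\mu\le\K(\V)$ by \eqref{eq:intQ}. Proposition \ref{prop:Q} and the bound $b/\gamma\le C(1+r)$ then give
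\begin{equation}\label{eq:defect}
\limsup_k\frac1L\int_{A_k}\min\Big(1,\frac\mu{1+r}\Big)|\nabla u|^2\le C\K(\V),
\end{equation}
with $C$ independent of $\mu$.

Put $\bar e(t)=\limsup_kL^{-1}\int_{\{r\le t\}}|\nabla u|^2$. The volume of $\{r\le t\}$ tends to zero, so \eqref{eq:defect} with $\mu=t+3$ shows that $\bar e$ is bounded. For $t\ge1$, apply \eqref{eq:energy} with $\zeta$ a cutoff function of $r/t$. This gives
\[
\int_{\{r\le t\}}|\nabla u|^2\le C\int_{\{t<r\le2t\}}|\nabla u|^2+Ct^2 .
\]
Adding $C$ times the left side to both sides yields $\bar e(t)\le\frac C{C+1}\bar e(2t)$. Since $\bar e$ is bounded, it vanishes identically.

Finally, split $A_k$ at $r=\mu$ and use \eqref{eq:defect}. We get $\limsup\int_{A_k}f_k\le\bar e(\mu)+C\K(\V)/\mu$. Letting $\mu\to\infty$ proves uniform integrability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv) and (v)]
Let $\varphi\ge0$ be supported in a small ball in $\hat N$, with admissible data $(\nu,\delta,\ell)$. By Cauchy-Schwarz,
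\[
\jj(\varphi\nu)^2\le\Big(L\int\varphi\,\psi'(s)|\nabla s|^2\Big)\Big(\frac1L\int\varphi\,\psi'(s)|d\theta|^2\Big).
\]
The left side tends to $(2\pi J(\varphi\nu))^2$. The first factor on the right tends to $4\pi J(\varphi\nu)$, by \eqref{eq:limitflux}. By \eqref{eq:first}, $2\,d\theta+*dv$ is bounded in $L^2(\{s\ge\delta\})$. Since $\psi'\le(\ell-2\delta)^{-1}$, we conclude that
\[
\liminf_k\frac1L\int\varphi|dv|^2\ge4\pi(\ell-2\delta)J(\varphi\nu).
\]
We can take $\ell-2\delta$ arbitrarily close to the infimum of $|\V|$ on the ball. Using fine partitions of unity, we see that every weak limit of the measures $L_k^{-1}|dv_k|^2\vol$ on $M$ dominates $4\pi m|\V|\,\mathcal H^1|_\Gamma$. Together with Proposition \ref{prop:total}, this proves (iv).

For (v), it suffices to show that the two measures have the same total mass. Under the hypothesis on $Z$, the lift of $\V$ has a primitive $f$ over a punctured neighbourhood of $Z$, with $f\to0$ at $Z$. Near an isolated point, this holds because the punctured ball is simply connected and $\V$ is bounded. Near a closed curve, the periods of $\V$ can be computed on loops of bounded length arbitrarily close to $Z$, so they vanish. The oscillation of a primitive on the tori around the curve also tends to zero, so we can normalize its limit to be zero.

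Let $\zeta$ be a cutoff on $M$, equal to one near $Z$ and supported where $f$ is defined. Let $\chi$ be a smooth function with $\chi(t)=t$ for $|t|\le1$ and $\chi'(t)=0$ for $|t|\ge2$. The form
\[
\omega_\epsilon=\V-d\big(\epsilon\zeta\chi(f/\epsilon)\big)=\big(1-\zeta\chi'(f/\epsilon)\big)\V-\epsilon\chi(f/\epsilon)\,d\zeta
\]
is closed and has compact support in $\hat N$. Apply (iii) to $\omega_\epsilon$ and let $\epsilon\to0$. The surface $\{f=0\}$ is transverse to $\hat\Gamma$, so it is negligible on both sides. By (iv) and Lemma \ref{lem:stern}, dominated convergence applies. We obtain $2\pi\int_\Gamma m|\V|\,d\mathcal H^1=\int_N|\V|K_\V=\frac12\K(\V)$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{question}[Behaviour near the zero set]
Does equality hold in Theorem \ref{thm:main}(iv) for arbitrary $Z$? Does $\Gamma$ always have finite length?
\end{question}

Our argument bounds only the length weighted by $|\V|$, and it gives no description of the sequence near $Z$.

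\begin{question}[Gluing]
Given $\V$ and a weighted family of flow lines satisfying (i) and (iii), when do they arise from Fueter sections, if the metric is allowed to vary?
\end{question}

\begin{question}[Higher charge]
Is there an analogue of Theorem \ref{thm:main} for charge $Q\ge3$?
\end{question}

One might expect vortex lines along the flow lines of the differences between the sheets of the limit. Proposition \ref{prop:Q} uses the cohomogeneity one structure of $X_{AH}$, so it would need a replacement.

\end{document}
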